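\documentclass[reqno,centertags,11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}

\title[A short proof for the dispersive dissipative QG equation]
{A short proof of global regularity for the supercritical quasi-geostrophic equation with large dispersive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannone, Miao and Xue proved that the 2D quasi-geostrophic equation with supercritical dissipation has a global strong solution for any datum in the critical space $H^{2-\alpha}$ once the dispersive amplitude is large, and that this solution approaches the linear flow. We give a short self-contained proof which needs neither oscillatory integral estimates nor Littlewood--Paley theory. Dispersion is used only in an $L^2$ estimate, through the fact that four-wave resonances form a null set. High frequencies are controlled by one weighted energy estimate in which the amplitude does not appear.
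\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the dispersive dissipative quasi-geostrophic (QG) equation
\begin{equation}\label{eq QG}
\begin{cases}
  \partial_t\theta+u\cdot\nabla\theta+\nu|D|^\alpha\theta+A\,\cR_1\theta=0,\qquad (t,x)\in\R^+\times\R^2,\\
  u=\cR^\perp\theta=(-\cR_2\theta,\cR_1\theta),\\
  \theta|_{t=0}=\theta_0.
\end{cases}
\end{equation}
The unknown $\theta$ is real-valued, $\alpha\in\,]0,1[$ and $\nu>0$ are fixed, and $A>0$ is a large parameter. The operator $|D|^\alpha$ has symbol $|\xi|^\alpha$, and $\cR_j=-\partial_j|D|^{-1}$ are the Riesz transforms. In geophysics $\theta$ is a surface buoyancy, and the term $A\cR_1\theta=Au_2$ accounts for the waves carried by a background buoyancy gradient (cf. \cite{HPGS}).

For $A=0$, smooth solutions are global at the critical exponent $\alpha=1$ (cf. \cite{KNV,CV}). In the supercritical range $\alpha<1$, the energy method gives local solutions for large data and global solutions for small data, down to the critical space $H^{2-\alpha}$ (cf. \cite{Ju,Miura}). That strong dispersion can remove such a smallness condition was first understood for the rotating Navier--Stokes equations, by an analysis of resonances on the torus \cite{BMN} and by Strichartz estimates in the whole space \cite{CDGG}.

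For $A>0$, Kiselev and Nazarov \cite{KN} obtained global regularity when $\alpha=1$. The case $\alpha<1$ with $A$ large was settled by Cannone, Miao and Xue \cite{CMX}. They derive a Strichartz estimate by stationary phase and a $TT^*$ argument, subtract a truncated linear solution, and bound the remainder in $H^{2-\alpha}$ by para-differential calculus. The sharp decay rate of $e^{t\cR_1}$ was later found by Elgindi and Widmayer \cite{EW}. Fujii \cite{Fujii} used this rate to give another proof of global existence, based on Strichartz and commutator estimates in Besov spaces. He also obtained explicit thresholds on $A$ for data smoother than $H^{2-\alpha}$.

Our purpose is to give an elementary proof of the main result of \cite{CMX} (Theorem 1.4 there), which reads as follows.

\begin{theorem}\label{thm main}
Let $\theta_0\in H^{2-\alpha}(\R^2)$ be real-valued. There is $A_0>0$ such that for all $A\ge A_0$ the equation \eqref{eq QG} has a unique global solution
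\[
  \theta^A\in\mathcal C(\R^+;H^{2-\alpha})\cap L^2(\R^+;\dot H^{2-\frac\alpha2}).
\]
Furthermore, let $\tilde\theta^A$ solve the linear problem
\begin{equation}\label{eq lin}
  \partial_t\tilde\theta^A+\nu|D|^\alpha\tilde\theta^A+A\,\cR_1\tilde\theta^A=0,\qquad \tilde\theta^A|_{t=0}=\theta_0.
\end{equation}
Then
\begin{equation}\label{eq conv}
  \lim_{A\to\infty}\Big(\|\theta^A-\tilde\theta^A\|_{L^\infty(\R^+;H^{2-\alpha})}
  +\|\theta^A-\tilde\theta^A\|_{L^2(\R^+;\dot H^{2-\alpha/2})}\Big)=0.
\end{equation}
\end{theorem}

As a by-product we recover the other theorem of \cite{CMX} (Theorem 1.3 there), on weak solutions.

\begin{theorem}\label{thm weak}
Let $\theta_0(x)=\bar\theta_0(x_2)+\tilde\theta_0(x)$, where $\bar\theta_0\in H^{\frac32-\alpha}(\R)$ and $\tilde\theta_0\in L^2(\R^2)$ are real-valued, and put $\bar\theta(t)\triangleq e^{-\nu t|D_2|^\alpha}\bar\theta_0$. Then \eqref{eq QG} has global weak solutions $\theta^A$ such that, for all $T>0$ and $\sigma\in\,]2,\frac4{2-\alpha}[$,
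\[
  \lim_{A\to\infty}\int_0^T\|\theta^A(t)-\bar\theta(t)\|_{L^\sigma}^2\dd t=0.
\]
\end{theorem}

The proof of Theorem \ref{thm main} treats dispersion and regularity separately. First, $\theta^A-\tilde\theta^A$ tends to zero in $L^2$, whatever the size of the higher norms. The only information needed on the linear flow is that a space-time $L^4$ norm tends to zero, and this follows from dominated convergence. Second, an energy estimate for $\theta^A$ itself, with the Fourier weight
\begin{equation}\label{eq m}
  m_N(\xi)\triangleq\min\big\{|\xi|^{2-\alpha},\,N^{-\alpha}|\xi|^2\big\},\qquad N\ge1,
\end{equation}
shows that the frequencies above $N$ stay small as long as the critical norm stays bounded. A continuity argument joins the two estimates. In this way the equation for $\theta^A-\tilde\theta^A$ is never differentiated, no local existence theorem is needed, and continuity in time comes from the second estimate at no extra cost.

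Section \ref{sec pre} contains an energy lemma, and Section \ref{sec lin} the linear estimate. Theorem \ref{thm main} is proved in Section \ref{sec main}, with one commutator estimate left to the Appendix. Section \ref{sec weak} proves Theorem \ref{thm weak} and is not used elsewhere.

\begin{remark}
The ingredients have the following antecedents. Comparison with a frequency-truncated linear flow comes from \cite{CDGG,CMX}. An $L^2$ relative energy estimate against the linear dispersive flow was used for inviscid limits by Kosloff, Niche and Planas \cite{KNP}; see also \cite{KSY}. Expanding an $L^4$ norm in Fourier variables is the classical device of Fefferman and Zygmund \cite{Fef,Zyg}. Stationary phase has been avoided in other singular limits by means of the RAGE theorem \cite{FGN} and of restriction theory \cite{GT}. The weight $m_N$ plays the part of a frequency envelope (cf. \cite{Tao,KT}), and Lemma \ref{lem comm} is a weighted inequality of Kato--Ponce type \cite{KP}, applied in the manner of \cite{Ju}. Section \ref{sec weak} follows the plan of \cite{CMX}, with Proposition \ref{prop L4} in place of the Strichartz estimate.
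\end{remark}

\begin{remark}
The argument is qualitative and does not give the explicit thresholds of \cite{Fujii}. On the other hand, it uses very little about the dispersion relation. Theorem \ref{thm main} holds, with the same proof, if $A\cR_1$ is replaced by $-iA\,a(D)$, where $a$ is any bounded real odd symbol for which the function $\Omega$ in \eqref{eq Omega} is nonzero almost everywhere.
\end{remark}

\section{Preliminaries}\label{sec pre}

We begin by fixing the notation.

\noindent$\diamond$ We put $s\triangleq2-\alpha$. Since $s>1$, we have $H^s(\R^2)\subset L^\infty\cap H^1$. Constants $C$ may depend on $\alpha$, and other dependences are shown by subscripts.

\noindent$\diamond$ The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, the inner product of $L^2$ is $\langle\cdot,\cdot\rangle$, and $\|f\|_{\dot H^r}\triangleq\||D|^rf\|_{L^2}$. The orthogonal projection of $L^2$ onto the frequencies $|\xi|\le n$ is $P_n$.

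\noindent$\diamond$ We write $L\triangleq\nu|D|^\alpha+A\cR_1$ and $S_A(t)\triangleq e^{-tL}$. The symbol of $S_A(t)$ is $e^{-t(\nu|\xi|^\alpha-iAa(\xi))}$, where $a(\xi)\triangleq\xi_1/|\xi|$. This operator preserves real-valued functions, and $\tilde\theta^A(t)=S_A(t)\theta_0$.

\noindent$\diamond$ The energy norms are
\[
  \|f\|_{E_T}\triangleq\sup_{0\le t\le T}\Big(\|f(t)\|_{L^2}^2+\nu\int_0^t\|f(t')\|_{\dot H^{\alpha/2}}^2\dd t'\Big)^{1/2},
  \qquad \|f\|_E\triangleq\sup_{T>0}\|f\|_{E_T}.
\]
They are monotone with respect to $|\widehat f\,|$. Plancherel's theorem gives
\begin{equation}\label{eq linE}
  \|S_A(\cdot)g\|_E\le\|g\|_{L^2}.
\end{equation}

We shall use the Sobolev embedding $\dot H^r(\R^d)\subset L^{2d/(d-2r)}$ for $0\le r<d/2$, and Bernstein's inequality $\|\nabla P_kf\|_{L^\infty}\le C_k\|P_kf\|_{L^p}$ for $p=2,4$ (cf. \cite{BCD}). The former, together with H\"older's inequality, yields
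\begin{equation}\label{eq prod}
  \|fg\|_{L^2(\R^d)}\le C\|f\|_{\dot H^{(d-\alpha)/2}}\|g\|_{\dot H^{\alpha/2}},\qquad d=1,2.
\end{equation}

All our energy estimates are instances of the next lemma.

\begin{lemma}\label{lem energy}
Let $f\in L^\infty([0,T];H^1)$ be real-valued and Lipschitz in time with values in $L^2$. Suppose that, for nonnegative functions $b\in L^2([0,T])$ and $h\in L^1([0,T])$,
\[
  \langle\partial_tf+Lf,f\rangle\le\big(b(t)\|f\|_{\dot H^{\alpha/2}}+h(t)\big)\|f\|_{L^2}\qquad\text{for a.e. }t.
\]
Then
\[
  \|f\|_{E_T}\le\Big(\|f(0)\|_{L^2}+\int_0^Th\dd t\Big)\exp\Big\{\frac1{2\nu}\int_0^Tb^2\dd t\Big\}.
\]
\end{lemma}

\begin{proof}
Since $\cR_1$ is skew-adjoint and $f$ is real, $\langle Lf,f\rangle=\nu\|f\|_{\dot H^{\alpha/2}}^2$. For $\delta>0$ define $y>0$ by $y(t)^2=\delta+\|f(t)\|_{L^2}^2+\nu\int_0^t\|f\|_{\dot H^{\alpha/2}}^2\dd t'$. Then
\[
  2yy'\le-\nu\|f\|_{\dot H^{\alpha/2}}^2+2b\|f\|_{\dot H^{\alpha/2}}\,y+2hy\le\nu^{-1}b^2y^2+2hy.
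\]
Divide by $2y$, apply Gronwall's inequality, and let $\delta\to0$.
\end{proof}

\section{An $L^4$ estimate for the linear equation}\label{sec lin}

The following statement is the only place where the size of $A$ is exploited.

\begin{proposition}\label{prop L4}
For each $k\ge1$ there are numbers $\kappa_k(A)$, tending to $0$ as $A\to\infty$, such that every real-valued $g\in P_kL^2$ satisfies
\[
  \|S_A(\cdot)g\|_{L^4(\R^+\times\R^2)}\le\kappa_k(A)\|g\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Identify $\Gamma\triangleq\{(\xi^1,\dots,\xi^4)\in(\R^2)^4:\xi^1+\dots+\xi^4=0\}$ with $\R^6$ through the first three variables, and let $\Gamma_k$ be the part where all $|\xi^j|\le k$. Set
\begin{equation}\label{eq Omega}
  \Sigma\triangleq\sum_{j=1}^4|\xi^j|^\alpha,\qquad \Omega\triangleq\sum_{j=1}^4a(\xi^j),\qquad W_A\triangleq\frac1{\nu\Sigma-iA\Omega}.
\end{equation}
The function $\Omega$ is real-analytic outside four subspaces of codimension two, hence on a connected open set of full measure. It equals $2$ at $(e_1,e_1,e_1,-3e_1)$, where $e_1=(1,0)$. The zero set of a nontrivial real-analytic function on a connected open set is null, so $\Omega\ne0$ a.e. Therefore $W_A\to0$ a.e. as $A\to\infty$. Also
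\[
  |W_A|^3\le(\nu\Sigma)^{-3}\le\nu^{-3}\big(|\xi^1||\xi^2||\xi^3|\big)^{-\alpha}\in L^1(\Gamma_k).
\]
By dominated convergence, $\kappa_k(A)\triangleq\|W_A\|_{L^3(\Gamma_k)}^{1/4}$ tends to $0$.

Now let $G\triangleq\prod_{j=1}^4\widehat g(\xi^j)$ and $\gamma\triangleq|\widehat g|^{3/2}$. Young's convolution inequality gives
\[
  \int_\Gamma|G|^{3/2}=(\gamma*\gamma*\gamma*\gamma)(0)\le\|\gamma\|_{L^{4/3}}^4=\|\widehat g\|_{L^2}^6 .
\]
In particular $G/\Sigma\in L^1(\Gamma_k)$, so we may integrate in time first in the following computation:
\[
  \int_0^\infty\!\!\int_{\R^2}(S_A(t)g)^4\dd x\dd t
  =\frac1{(2\pi)^6}\int_0^\infty\!\!\int_{\Gamma_k}e^{-t(\nu\Sigma-iA\Omega)}G
  =\frac1{(2\pi)^6}\int_{\Gamma_k}W_AG .
\]
By H\"older's inequality the right side is at most $(2\pi)^{-6}\kappa_k(A)^4\|\widehat g\|_{L^2}^4\le\kappa_k(A)^4\|g\|_{L^2}^4$.
\end{proof}

\begin{corollary}\label{cor decay}
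If $g\in L^2$ is real-valued and $\widehat g$ is supported in $\{1/k\le|\xi|\le k\}$, then
\[
  \lim_{A\to\infty}\int_0^\infty\|\nabla S_A(t)g\|_{L^\infty}\dd t=0.
\]
\end{corollary}

\begin{proof}
Apply Bernstein's inequality with $p=4$ for $t\le T$ and with $p=2$ for $t\ge T$. The integral is then at most
\[
  C_k\|g\|_{L^2}\Big(T^{3/4}\kappa_k(A)+\int_T^\infty e^{-\nu k^{-\alpha}t}\dd t\Big).
\]
Let $A\to\infty$, and afterwards $T\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

We work with the Friedrichs approximations
\begin{equation}\label{eq app}
  \partial_t\theta_n+L\theta_n+P_n(u_n\cdot\nabla\theta_n)=0,\qquad u_n=\cR^\perp\theta_n,\qquad\theta_n|_{t=0}=P_n\theta_0.
\end{equation}
This is an ordinary differential equation in the real Hilbert space $P_nL^2$, with a locally Lipschitz right side. As $\Div u_n=0$, we have
\begin{equation}\label{eq cancel}
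  \langle P_n(u_n\cdot\nabla f),f\rangle=0\qquad\text{for all real-valued }f\in P_nL^2 .
\end{equation}
Hence $\|u_n(t)\|_{L^2}=\|\theta_n(t)\|_{L^2}\le\|\theta_0\|_{L^2}$, and $\theta_n\in\mathcal C^1(\R^+;P_nL^2)$ is global.

\subsection{A priori estimates}

Put $\eta_n\triangleq\theta_n-\tilde\theta^A$. We first estimate $\eta_n$ in $L^2$. Let $g_k$ be the part of $\theta_0$ with frequencies in $\{1/k\le|\xi|\le k\}$, and let $v\triangleq S_A(\cdot)g_k$. For $n\ge k$ the function $f=\theta_n-v$ takes its values in $P_nL^2$, so by \eqref{eq cancel}
\[
  \langle\partial_tf+Lf,f\rangle=-\langle u_n\cdot\nabla v,f\rangle\le\|\theta_0\|_{L^2}\|\nabla v\|_{L^\infty}\|f\|_{L^2}.
\]
We apply Lemma \ref{lem energy} to $f$ with $b=0$, and \eqref{eq linE} to $v-\tilde\theta^A$. This gives
\begin{equation}\label{eq low}
  \|\eta_n\|_E\le2\|\theta_0-g_k\|_{L^2}+\|\theta_0\|_{L^2}\int_0^\infty\|\nabla S_A(t)g_k\|_{L^\infty}\dd t,\qquad n\ge k.
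\end{equation}

We turn to the high frequencies. The weight \eqref{eq m} is bounded by $|\xi|^s$ and tends to $0$ pointwise as $N\to\infty$. By dominated convergence,
\[
  \tau_N\triangleq\|m_N(D)\theta_0\|_{L^2}\longrightarrow0\qquad\text{as }N\to\infty.
\]
For $f=m_N(D)\theta_n$, the cancellation \eqref{eq cancel} and Lemma \ref{lem comm} give
\[
  \langle\partial_tf+Lf,f\rangle=-\big\langle[m_N(D),u_n\cdot\nabla]\theta_n,f\big\rangle
  \le C\|\theta_n\|_{\dot H^{2-\alpha/2}}\|f\|_{\dot H^{\alpha/2}}\|f\|_{L^2}.
\]
Set $Y(T)\triangleq\||D|^s\theta_n\|_{E_T}$, so that $\nu\int_0^T\|\theta_n\|_{\dot H^{2-\alpha/2}}^2\dd t\le Y(T)^2$. Lemma \ref{lem energy} with $h=0$ yields
\begin{equation}\label{eq high}
  \|m_N(D)\theta_n\|_{E_T}\le\tau_N\exp\big\{C_1\nu^{-2}Y(T)^2\big\},
\end{equation}
where $C_1$ depends only on $\alpha$.

It remains to combine the two estimates. Let
\[
  M\triangleq\|\theta_0\|_{\dot H^s},\qquad K\triangleq\exp\big\{C_1\nu^{-2}(M+1)^2\big\},\qquad\epsilon\in\,]0,1[\,.
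\]
Choose $N$ such that $(K+1)\tau_N\le\epsilon/2$. By \eqref{eq low} and Corollary \ref{cor decay}, we can then choose $k$, and finally $A_\epsilon$, such that
\[
  (1+N^s)\|\eta_n\|_E\le\epsilon/2\qquad\text{for all }n\ge k\text{ and }A\ge A_\epsilon.
\]
Fix such $n$ and $A$, and suppose that $Y(T)\le M+1$. Since $|\xi|^s\le N^s+m_N(\xi)$, the bounds \eqref{eq high} and \eqref{eq linE} imply
\begin{align*}
  \|\eta_n\|_{E_T}+\||D|^s\eta_n\|_{E_T}
  &\le(1+N^s)\|\eta_n\|_E+\|m_N(D)\theta_n\|_{E_T}+\|m_N(D)\tilde\theta^A\|_E\\
  &\le\epsilon/2+(K+1)\tau_N\le\epsilon.
\end{align*}
As $\||D|^s\tilde\theta^A\|_E\le M$, it follows that $Y(T)\le M+\epsilon<M+1$. But $Y$ is continuous and $Y(0)\le M$, so $Y$ never reaches the value $M+1$. The last display therefore holds for all $T$, and \eqref{eq high} applies with $Y(T)\le M+1$ to every weight. We have proved that, for $A\ge A_\epsilon$ and all large $n$,
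\begin{equation}\label{eq apriori}
  \|\eta_n\|_E+\||D|^s\eta_n\|_E\le\epsilon,\qquad
  \|m_{N'}(D)\theta_n\|_E\le K\tau_{N'}\quad\text{for all }N'\ge1.
\end{equation}

\subsection{Uniqueness}

Let $\theta^1,\theta^2\in L^\infty([0,T];H^s)\cap L^2([0,T];\dot H^{2-\alpha/2})$ solve \eqref{eq QG} with the same datum, and let $f=\theta^1-\theta^2$. Since $H^s\subset L^\infty\cap H^1$, the equation shows that $\partial_tf\in L^\infty([0,T];L^2)$, and we have $\langle\cR^\perp\theta^1\cdot\nabla f,f\rangle=0$. Thus, by \eqref{eq prod},
\[
  \langle\partial_tf+Lf,f\rangle=-\langle\cR^\perp f\cdot\nabla\theta^2,f\rangle
  \le C\|\theta^2\|_{\dot H^{2-\alpha/2}}\|f\|_{\dot H^{\alpha/2}}\|f\|_{L^2}.
\]
Lemma \ref{lem energy} gives $f=0$.

\subsection{Global existence and convergence}

Take $A_0\triangleq A_{1/2}$ and fix $A\ge A_0$. By \eqref{eq apriori} the sequence $(\theta_n)$ is bounded in $L^\infty(\R^+;H^s)$. Hence $(u_n\cdot\nabla\theta_n)$ and $(\partial_t\theta_n)$ are bounded in $L^\infty(\R^+;L^2)$. By the theorems of Rellich and Ascoli, a subsequence converges in $\mathcal C([0,T];L^2_{\rm loc})$, for every $T$, to a function $\theta^A$ which is Lipschitz in time with values in $L^2$.

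For each $t$ we have $\theta_n(t)\rightharpoonup\theta^A(t)$ and $u_n(t)\rightharpoonup\cR^\perp\theta^A(t)$ weakly in $L^2$. As $\theta_n(t)$ converges strongly in $L^2_{\rm loc}$, the term $u_n\cdot\nabla\theta_n=\Div(\theta_nu_n)$ tends to $\cR^\perp\theta^A\cdot\nabla\theta^A$ in distributions, and so weakly in $L^2$. Passing to the limit in the time-integrated form of \eqref{eq app}, we find that $\theta^A$ solves \eqref{eq QG}.

By weak lower semicontinuity and Fatou's lemma, whenever also $A\ge A_\epsilon$ the bounds \eqref{eq apriori} hold with $\theta^A$ in place of $\theta_n$. The first of them shows that $\theta^A\in L^\infty(\R^+;H^s)\cap L^2(\R^+;\dot H^{2-\alpha/2})$ and, since $\epsilon$ is arbitrary, proves \eqref{eq conv}. Because $m_N(\xi)=|\xi|^s$ for $|\xi|\ge N$, the second gives
\[
  \sup_{t\ge0}\|\theta^A(t)-P_N\theta^A(t)\|_{H^s}\le CK\tau_N\longrightarrow0\qquad\text{as }N\to\infty.
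\]
Each $P_N\theta^A$ is continuous with values in $H^s$, and hence so is $\theta^A$. Theorem \ref{thm main} is proved. \qed

\section{Proof of Theorem \ref{thm weak}}\label{sec weak}

As in \cite{CMX}, on functions of $x_2$ alone $\cR_1$ acts as $0$, $|D|$ as $|D_2|$, and $\cR_2$ as the Hilbert transform $\mathcal H$. The velocity of $\bar\theta$ is thus $\bar u=(-\mathcal H\bar\theta,0)$. Both $\bar\theta$ and $\bar u$ are bounded and continuous from $\R^+$ to $H^{3/2-\alpha}(\R)\subset L^\infty$. The equation for $\Theta=\theta-\bar\theta$ is
\begin{equation}\label{eq Theta}
  \partial_t\Theta+L\Theta+\Div F(\Theta)=0,\qquad
  F(\Theta)\triangleq(\bar u+\cR^\perp\Theta)\Theta+\bar\theta\,\cR^\perp\Theta,\qquad\Theta|_{t=0}=\tilde\theta_0.
\end{equation}

\subsection{Existence}

Let $\Theta_n$ be the Friedrichs approximations of \eqref{eq Theta}, defined as in \eqref{eq app}. The first part of $F$ does not contribute to the energy. Applying \eqref{eq prod} with $d=1$ on each vertical line, we get
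\[
  \langle\partial_t\Theta_n+L\Theta_n,\Theta_n\rangle=-\langle\partial_2\bar\theta\,\cR_1\Theta_n,\Theta_n\rangle
  \le C\|\bar\theta\|_{\dot H^{(3-\alpha)/2}(\R)}\|\Theta_n\|_{\dot H^{\alpha/2}}\|\Theta_n\|_{L^2}.
\]
Moreover $2\nu\int_0^\infty\|\bar\theta\|_{\dot H^{(3-\alpha)/2}}^2\dd t\le\|\bar\theta_0\|_{H^{3/2-\alpha}}^2$. By Lemma \ref{lem energy} and the embedding $L^1+L^2\subset H^{-2}$, the $\Theta_n$ are global and
\begin{equation}\label{eq B}
  \|\Theta_n\|_E+\|F(\Theta_n)\|_{L^\infty(\R^+;H^{-2})}\le B,
\end{equation}
with $B$ independent of $n$ and $A$.

For fixed $A$, the sequence $(\partial_t\Theta_n)$ is then bounded in $L^\infty(\R^+;H^{-3})$. By the Aubin--Lions lemma, a subsequence of $(\Theta_n)$ converges to some $\Theta^A$ strongly in $L^2_{\rm loc}([0,\infty[\,\times\R^2)$ and weakly-$*$ in $L^\infty(\R^+;L^2)$. Since $\cR^\perp\Theta_n$ converges weakly, $F(\Theta_n)\to F(\Theta^A)$ in distributions. Hence $\theta^A\triangleq\bar\theta+\Theta^A$ is a global weak solution of \eqref{eq QG}. By \eqref{eq B}, $\Theta^A$ is bounded in $L^\infty(\R^+;L^2)\cap L^2(\R^+;\dot H^{\alpha/2})$ uniformly in $A$.

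\subsection{Convergence}

For $n\ge k$, Duhamel's formula reads
\[
  P_k\Theta_n(t)=S_A(t)P_k\tilde\theta_0-\int_0^tS_A(t-t')P_k\Div F(\Theta_n)(t')\dd t'.
\]
Minkowski's inequality, Proposition \ref{prop L4} and \eqref{eq B} give
\[
  \|P_k\Theta_n\|_{L^4([0,T]\times\R^2)}\le\kappa_k(A)\big(\|\tilde\theta_0\|_{L^2}+C_kTB\big),
\]
and this bound passes to $\Theta^A$. Since $2<\sigma<4$, interpolation with the $L^2$ bound shows that $P_k\Theta^A\to0$ in $L^\sigma([0,T]\times\R^2)\subset L^2([0,T];L^\sigma)$ as $A\to\infty$. On the other hand, $\dot H^{1-2/\sigma}\subset L^\sigma$ and $1-\frac2\sigma<\frac\alpha2$, so that
\[
  \|\Theta^A-P_k\Theta^A\|_{L^2(\R^+;L^\sigma)}\le C_\sigma k^{1-\frac2\sigma-\frac\alpha2}\nu^{-1/2}B.
\]
We conclude by letting $A\to\infty$ and then $k\to\infty$. \qed

\section{Appendix}

Here we prove the commutator estimate used for \eqref{eq high}. Its constant does not depend on $N$.

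\begin{lemma}\label{lem comm}
Let $m=m_N$ be given by \eqref{eq m}, and let $f\in P_nL^2$ and $u=\cR^\perp f$. Then
\[
  \big\|[m(D),u\cdot\nabla]f\big\|_{L^2}\le C\|f\|_{\dot H^{2-\alpha/2}}\|m(D)f\|_{\dot H^{\alpha/2}},
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
As a function of $r=|\xi|$, the weight is locally Lipschitz, $m(r)/r$ is increasing, $0\le m'(r)\le2m(r)/r$ a.e., and $m(2r)\le4m(r)$. Hence $0\le m'\le4m(\rho)/\rho$ a.e. on $[0,2\rho]$, for every $\rho>0$. Let $p,q\in\R^2\setminus\{0\}$ and take $\rho=\max\{|p|,|q|\}$. The numbers $|p+q|$ and $|q|$ lie in $[0,2\rho]$ and differ by at most $|p|$. Therefore
\[
  |m(p+q)-m(q)|\,|q|\le4|p||q|\frac{m(\rho)}\rho\le4\big(|p|\,m(q)+|q|\,m(p)\big).
\]
The Fourier transform of the commutator at $\xi$ is
\[
  (2\pi)^{-2}\int_{\R^2}\big(m(\xi)-m(q)\big)\,iq\cdot\widehat u(\xi-q)\,\widehat f(q)\dd q .
\]
Define $f^\sharp$ by $\widehat{f^\sharp}=|\widehat f\,|$, and note that $|\widehat u|=|\widehat f\,|$. By the preceding inequality with $p=\xi-q$, the modulus of this expression is at most $8$ times the Fourier transform of the product $(|D|f^\sharp)(m(D)f^\sharp)$. Plancherel's theorem and \eqref{eq prod} now give
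\[
  \big\|[m(D),u\cdot\nabla]f\big\|_{L^2}\le8\big\|(|D|f^\sharp)(m(D)f^\sharp)\big\|_{L^2}
  \le C\|f^\sharp\|_{\dot H^{2-\alpha/2}}\|m(D)f^\sharp\|_{\dot H^{\alpha/2}}.
\]
The last two norms are unchanged when $f^\sharp$ is replaced by $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier--Stokes equations for resonant domains. Indiana Univ. Math. J., \textbf{48} (1999), 1133--1176.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. Ann. of Math., \textbf{171} (2010), 1903--1930.

\bibitem{CMX} M. Cannone, C. Miao and L. Xue, Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing. Proc. London Math. Soc., \textbf{106} (2013), 650--674; arXiv:1108.5554.

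\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \textit{Mathematical Geophysics}. Clarendon Press, Oxford, 2006.

\bibitem{EW} T. M. Elgindi and K. Widmayer, Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems. SIAM J. Math. Anal., \textbf{47} (2015), 4672--4684.

\bibitem{Fef} C. Fefferman, Inequalities for strongly singular convolution operators. Acta Math., \textbf{124} (1970), 9--36.

\bibitem{FGN} E. Feireisl, I. Gallagher and A. Novotn\'y, A singular limit for compressible rotating fluids. SIAM J. Math. Anal., \textbf{44} (2012), 192--205.

\bibitem{Fujii} M. Fujii, Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing. J. Math. Soc. Japan, \textbf{75} (2023), 51--71.

\bibitem{GT} C. Gentil and C. Tabary, Strichartz estimates for geophysical fluid equations using Fourier restriction theory. arXiv:2401.09079.

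\bibitem{HPGS} I. Held, R. Pierrehumbert, S. Garner and K. Swanson, Surface quasi-geostrophic dynamics. J. Fluid Mech., \textbf{282} (1995), 1--20.

\bibitem{Ju} N. Ju, Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space. Comm. Math. Phys., \textbf{251} (2004), 365--376.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations. Comm. Pure Appl. Math., \textbf{41} (1988), 891--907.

\bibitem{KN} A. Kiselev and F. Nazarov, Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation. Nonlinearity, \textbf{23} (2010), 549--554.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. Invent. Math., \textbf{167} (2007), 445--453.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$. Int. Math. Res. Not., (2003), 1449--1464.

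\bibitem{KNP} L. Kosloff, C. J. Niche and G. Planas, Inviscid limit for SQG equation in different dispersive regimes via relative energy inequality. Appl. Math. Lett., \textbf{88} (2019), 243--249.

\bibitem{KSY} A. Kumar, Sweety and M. Yadav, Inviscid and fast rotation limit for dispersive generalized SQG equations. arXiv:2607.26701.

\bibitem{Miura} H. Miura, Dissipative quasi-geostrophic equation for large initial data in the critical Sobolev space. Comm. Math. Phys., \textbf{267} (2006), 141--157.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension. Int. Math. Res. Not., (2001), 299--328.

\bibitem{Zyg} A. Zygmund, On Fourier coefficients and transforms of functions of two variables. Studia Math., \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
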